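\documentclass{amsart}
\usepackage{times}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{A short proof of Carron's rigidity theorem for hyperbolic manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{minipage}{10cm}{\footnotesize ABSTRACT:
Let $X=\Gamma\backslash\HH^n$ be a hyperbolic manifold with critical exponent $n-1-p$, where $p<(n-1)/2$. We show by one integration by parts that if $X$ carries a non zero $L^2$ harmonic $p$-form, then $\Gamma$ acts with finite covolume on a totally geodesic $\HH^{n-p}$. This gives a short proof of a theorem of G.~Carron and removes its topological hypothesis.
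}\end{minipage}
\vskip0.2cm
\begin{minipage}{10cm}{\footnotesize R\'ESUM\'E :
Soit $X=\Gamma\backslash\HH^n$ une vari\'et\'e hyperbolique d'exposant critique $n-1-p$, o\`u $p<(n-1)/2$. Une int\'egration par parties montre que si $X$ porte une $p$-forme harmonique $L^2$ non nulle, alors $\Gamma$ agit avec covolume fini sur un $\HH^{n-p}$ totalement g\'eod\'esique. On retrouve ainsi un th\'eor\`eme de G.~Carron, sans son hypoth\`ese topologique.
}\end{minipage}

\section{Introduction.}
Let $\Gamma$ be a discrete torsion free group of isometries of $\HH^n$, $n\ge2$, and let $X=\Gamma\backslash\HH^n$. The critical exponent $\delta(\Gamma)$ is the abscissa of convergence of the series
$$\sum_{\gamma\in\Gamma}e^{-s\,d(x,\gamma x)},$$
for any $x\in\HH^n$. If $\Gamma$ preserves a totally geodesic subspace $Y$ of dimension $m\ge1$, then a packing argument in $Y$ gives
\begin{equation}\label{packing}
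\delta(\Gamma)\le m-1 .
\end{equation}
Following \cite{carron}, we say that $\Gamma$ stabilizes $Y$ \textsl{positively} if it also preserves an orientation of the normal bundle of $Y$.

D.~Sullivan showed that $\delta(\Gamma)$ determines the bottom of the spectrum of the Laplacian on functions \cite{sullivanl}. The critical exponent also constrains the spaces
$$\mcH^p(X)=\{\xi\in L^2(\Lambda^pT^*X),\ d\xi=d^*\xi=0\}.$$
G.~Carron and E.~Pedon proved that $\mcH^p(X)=\{0\}$ when $p<n/2$ and $\delta(\Gamma)<n-1-p$ \cite{CP}. For convex cocompact groups, the borderline case had been studied by H.~Izeki \cite{izeki}, by H.~Izeki and S.~Nayatani \cite{IN}, and by X.~Wang, who obtained the following statement \cite{wang}.

\begin{thm}[Wang]
Assume that $\Gamma$ is convex cocompact, that $p<(n-1)/2$ and that $\delta(\Gamma)=n-1-p$. If $\mcH^p(X)\ne\{0\}$, then $\Gamma$ acts cocompactly on a totally geodesic $\HH^{n-p}\subset\HH^n$.
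\end{thm}

M.~Kapovich proved an analogue for geometrically finite groups, in terms of cohomology relative to the cusps \cite{kapovich}. The main theorem of \cite{carron} makes no finiteness assumption. Fix $\epsilon$ below the Margulis constant, and write $E$ for the union of the unbounded components of the $\epsilon$-thin part of $X$.

\begin{thm}[Carron]\label{carron}
Assume that $X$ is oriented, $n>3$ and $p<(n-1)/2$. One has a natural map $\mcH^{n-p}(X)\to H^{n-p}(X,E)$. If it does not vanish and $\delta(\Gamma)=n-1-p$, then some totally geodesic $\HH^{n-p}\subset\HH^n$ is stabilized positively by $\Gamma$, with a quotient of finite volume.
\end{thm}

The proof in \cite{carron} starts from a harmonic form $\xi$ whose class has a representative supported in a compact set and finitely many cusps. The spectral gap of \cite{CP}, Agmon estimates and a volume bound show that $|\xi|^{(n-1-p)/(n-p)}$ is square integrable. Sullivan's theorem then forces equality in the refined Kato inequality, and the forms realizing this equality are classified through the geometry of their level sets.

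We give a proof which needs none of these steps, and which yields more.

\begin{thm}\label{main}
Let $X=\Gamma\backslash\HH^n$ be a hyperbolic manifold and let $0\le p<(n-1)/2$ be an integer. Assume that
$$\delta(\Gamma)=n-1-p\quad\text{and}\quad\mcH^p(X)\ne\{0\}.$$
Then $\Gamma$ stabilizes positively a totally geodesic subspace $Y\subset\HH^n$ of dimension $n-p$, and $\vol(\Gamma\backslash Y)<\infty$.
\end{thm}

When $X$ is oriented, the Hodge star identifies $\mcH^{n-p}(X)$ with $\mcH^p(X)$. A non zero linear map has a non zero source and a non zero target. Hence Theorem \ref{main} contains the rigidity statement of Theorem \ref{carron}, and also its dual version in \cite{carron}, which concerns a map $H^p_c(X\setminus E)\to\mcH^p(X)$. The definition of these maps plays no role. For completeness, a construction of the first one is given in \S\ref{map}.

Here is the idea of the proof. Put $k=n-p$ and $\omega=*\xi$. In the expected model, $\omega$ is the pull-back of the volume form of $Y$. It is parallel for the metric $(\cosh t)^{-2}g$, where $t$ is the distance to $Y$. Now $\cosh t$ is a power of the total mass of the Patterson--Sullivan density, so this conformal metric can be defined before $Y$ is known. We write down a vector field whose divergence is a sum of squares. One square is the covariant derivative of $\omega$ for the conformal metric, and another relates $\omega$ to the directions of the limit points. As $\omega\in L^2$, the squares vanish, and $Y$ is found by linear algebra. The only results used are the existence of the Patterson--Sullivan density and the Bochner formula.

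The ingredients have a history. The conformal metric is an interior analogue of Nayatani's metric on the domain of discontinuity, to which the Bochner method is applied in \cite{nayatani,izeki,IN}. The potential $f$ below and its Hessian appear, up to a constant factor, in the work of C.~Connell, D.~B.~McReynolds and S.~Wang \cite{CMW}, which was inspired by \cite{BCG}. Formula \eqref{divV} is an instance of the identity of H.~Donnelly and F.~Xavier \cite{DX}. The algebra leading to \eqref{divU} is the one behind the refined Kato inequality \cite{branson,CGH}, which X.~Wang brought to this problem. What seems to be new is the exact cancellation obtained by combining these two formulas.

The same formulas give Carron's second rigidity result, which includes the degree $p=(n-1)/2$. We prove it in \S\ref{final}; it is not used for Theorem \ref{main}.

\begin{thm}[Carron]\label{compact}
Let $1\le p<n/2$ and $\delta(\Gamma)=n-1-p$. If the harmonic projection $H^p_c(X)\to\mcH^p(X)$ does not vanish, then $\Gamma$ stabilizes positively a totally geodesic subspace $Y$ of dimension $n-p$, and $\Gamma\backslash Y$ is compact.
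\end{thm}

\section{Two divergence formulas and their equality case.}
In this section $0\le p<n/2$, and
$$k=n-p,\qquad \delta=\delta(\Gamma)=k-1>0.$$
Norms, gradients and divergences refer to the hyperbolic metric $g$. We identify vectors with $1$-forms, and $(e_i)$ denotes an orthonormal frame. The interior product $\iota_v$ is the adjoint of $v\wedge\cdot$. For a $q$-form $\eta$ we have
\begin{equation}\label{alg}
\begin{gathered}
\iota_v(v'\wedge\eta)+v'\wedge\iota_v\eta=\la v,v'\ra\eta,\\
\sum_i e_i\wedge\iota_{e_i}\eta=q\eta,\qquad \sum_i\iota_{e_i}(e_i\wedge\eta)=(n-q)\eta .
\end{gathered}
\end{equation}

\subsection{The Patterson--Sullivan potential}
For $\theta\in\partial_\infty\HH^n$, let $b_\theta$ be the Busemann function vanishing at a fixed origin. It satisfies
$$|db_\theta|=1,\qquad\nabla db_\theta=g-db_\theta\otimes db_\theta .$$
By \cite{patterson,sullivand}, there is a probability measure $\mu$ on $\partial_\infty\HH^n$ such that the measures $d\mu_x(\theta)=e^{-\delta b_\theta(x)}d\mu(\theta)$ satisfy $\gamma_*\mu_x=\mu_{\gamma x}$ for all $\gamma\in\Gamma$. Therefore the support $\Lambda$ of $\mu$ and the smooth function
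$$f(x)=-\frac1\delta\log\int e^{-\delta b_\theta(x)}d\mu(\theta)$$
are $\Gamma$-invariant. We set
$$Z=\nabla f,\qquad z_\theta=\nabla b_\theta-Z,\qquad d\nu=e^{-\delta(b_\theta-f)}d\mu(\theta).$$
Thus $\nu$ is a probability measure with support $\Lambda$, depending on the point of $\HH^n$.

\begin{lem}\label{potential}
We have $Z=\int\nabla b_\theta\,d\nu$ and $\int|z_\theta|^2d\nu=1-|Z|^2$. In particular $|Z|\le1$. Moreover
$$\nabla df=g-Z\otimes Z-k\int z_\theta\otimes z_\theta\,d\nu,\qquad\dv Z=p+(k-1)|Z|^2 .$$
\end{lem}
\begin{proof}
Differentiating $\int d\nu=1$ gives $\int z_\theta\,d\nu=0$, which is the first formula. Hence
$$\int db_\theta\otimes db_\theta\,d\nu=Z\otimes Z+\int z_\theta\otimes z_\theta\,d\nu,$$
and the trace of this identity is the second formula. Differentiating $\int z_\theta\,d\nu=0$ gives
$$\nabla df=\int\left(g-db_\theta\otimes db_\theta-\delta\,z_\theta\otimes z_\theta\right)d\nu .$$
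As $\delta+1=k$, this is the third formula. Its trace is $\dv Z=n-|Z|^2-k(1-|Z|^2)$, which is the fourth.
\end{proof}

\subsection{The divergence formulas}
Let $\xi\in\mcH^p(X)$, let $\bar\xi$ be its lift to $\HH^n$, and let $\omega=*\bar\xi$. This $k$-form is closed and coclosed:
\begin{equation}\label{harm}
\sum_i e_i\wedge\nabla_{e_i}\omega=0,\qquad\sum_i\iota_{e_i}\nabla_{e_i}\omega=0 .
\end{equation}
Define
\begin{equation}\label{D}
D_v\omega=\nabla_v\omega+(k+1)\la Z,v\ra\omega-\iota_v(Z\wedge\omega)-v\wedge\iota_Z\omega .
\end{equation}
This is the covariant derivative for the metric $e^{-2f}g$, but only the formula will be used. We introduce two vector fields $U,V$ and a function $Q\ge0$ by
$$\la U,v\ra=\la D_v\omega,\omega\ra,\qquad\la V,v\ra=\la\iota_Z\omega,\iota_v\omega\ra,\qquad Q=\int|z_\theta\wedge\omega|^2d\nu .$$
The group $\Gamma$ preserves $\omega$ up to sign, so $U$, $V$, $Q$, $|D\omega|$ and $|\iota_Z\omega|$ descend to $X$. By \eqref{alg}, the last two terms of \eqref{D} together contribute $-\la Z,v\ra|\omega|^2$ to $\la U,v\ra$. Hence
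\begin{equation}\label{U}
U=\tfrac12\nabla|\omega|^2+k|\omega|^2Z,\qquad\la U,Z\ra=\la\nabla_Z\omega,\omega\ra+k|Z|^2|\omega|^2 .
\end{equation}

\begin{prop}\label{formulas}
We have
\begin{align}
\dv U&=|D\omega|^2+(k-p)|\iota_Z\omega|^2-2\la U,Z\ra,\label{divU}\\
\dv V&=kQ-|\iota_Z\omega|^2+\la U,Z\ra.\label{divV}
\end{align}
\end{prop}
\begin{proof}
Write \eqref{D} as $D\omega=\nabla\omega+(k+1)Z\otimes\omega-S-T$, where $S_v=\iota_v(Z\wedge\omega)$ and $T_v=v\wedge\iota_Z\omega$. The tensors $\nabla\omega$, $S$ and $T$ are pairwise orthogonal, by \eqref{harm} and because $\iota_{e_i}\iota_{e_i}=0$. From \eqref{alg} we get $\la Z\otimes\omega,S+T\ra=|Z|^2|\omega|^2$ and
\begin{align*}
|S|^2+|T|^2&=(k+1)|Z\wedge\omega|^2+(p+1)|\iota_Z\omega|^2\\
&=(k+1)|Z|^2|\omega|^2-(k-p)|\iota_Z\omega|^2 .
\end{align*}
Expanding the square, we find
$$|D\omega|^2+(k-p)|\iota_Z\omega|^2=|\nabla\omega|^2+2(k+1)\la\nabla_Z\omega,\omega\ra+k(k+1)|Z|^2|\omega|^2 .$$
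In curvature $-1$, the Bochner formula reads $\frac12\dv\nabla|\omega|^2=|\nabla\omega|^2-kp|\omega|^2$. With \eqref{U} and the value of $\dv Z$, it gives
$$\dv U=|\nabla\omega|^2+2k\la\nabla_Z\omega,\omega\ra+k(k-1)|Z|^2|\omega|^2 .$$
The last two right-hand sides differ by $2\la U,Z\ra$. This proves \eqref{divU}.

Next, since $\omega$ is coclosed,
$$\dv V=\sum_i\la\iota_Z\nabla_{e_i}\omega,\iota_{e_i}\omega\ra+\sum_i\la\iota_{\nabla_{e_i}Z}\,\omega,\iota_{e_i}\omega\ra .$$
Since $\omega$ is closed, $\sum_ie_i\wedge\iota_Z\nabla_{e_i}\omega=\nabla_Z\omega-\iota_Zd\omega=\nabla_Z\omega$. So the first sum is $\la\nabla_Z\omega,\omega\ra$. By Lemma \ref{potential} and the identity $|\iota_{z_\theta}\omega|^2=|z_\theta|^2|\omega|^2-|z_\theta\wedge\omega|^2$, the second sum is
$$k|\omega|^2-|\iota_Z\omega|^2-k\int|\iota_{z_\theta}\omega|^2d\nu=k|Z|^2|\omega|^2-|\iota_Z\omega|^2+kQ .$$
In view of \eqref{U}, this proves \eqref{divV}.
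\end{proof}

\subsection{The equality case}
\begin{prop}\label{equality}
Assume that $\xi\ne0$, and that $D\omega=0$ and $Q=0$ everywhere. Then $\Gamma$ stabilizes positively a totally geodesic subspace $Y$ of dimension $k$, and $\vol(\Gamma\backslash Y)<\infty$.
\end{prop}
\begin{proof}
The hypotheses have three consequences.
\begin{enumerate}
\item[i)] $|\omega|=c\,e^{-kf}$ for a constant $c>0$. This follows from $U=0$ and \eqref{U}.
\item[ii)] $\iota_Z\omega=0$. Indeed $\sum_i\iota_{e_i}D_{e_i}\omega=(k-p)\iota_Z\omega$ by \eqref{alg} and \eqref{harm}, and $k>p$.
\item[iii)] $z_\theta\wedge\omega=0$ for every $\theta\in\Lambda$. This follows from $Q=0$ and continuity in $\theta$.
\end{enumerate}

The set $\Lambda$ has at least two points. Otherwise, place its only point at infinity in the upper half-space model, with height $y$. Then $f+\log y$ is constant, so $\Gamma$ preserves $y$ and $X=(0,\infty)\times(\Gamma\backslash\R^{n-1})$. By i), $\|\xi\|^2_{L^2}$ is a positive multiple of $\int_0^\infty y^{2k-n}dy=\infty$, a contradiction.

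Let $Y$ be the smallest totally geodesic subspace whose ideal boundary contains $\Lambda$. It is $\Gamma$-invariant. In the Klein model, it is the intersection of the ball with the affine span of $\Lambda$. Fix $x\in Y$ and centre the model at $x$, so that $\nabla b_\theta(x)=-\theta$. The affine span of $\Lambda$ is then the vector space $T_xY$. This space contains $Z(x)=-\int\theta\,d\nu$, and it is spanned by the differences $\theta-\theta'=z_{\theta'}-z_\theta$ with $\theta,\theta'\in\Lambda$. By iii),
$$v\wedge\omega_x=0\quad\text{for all }v\in T_xY .$$
Thus the non zero $k$-form $\omega_x$ is divisible by the volume form of $T_xY$, and $\dim Y\le k$. On the other hand \eqref{packing} gives $\dim Y\ge\delta+1=k$. We conclude that $\dim Y=k$, and that \textsl{$\omega_x$ is a non zero multiple of the volume form of $T_xY$.}

It follows that along $Y$ the $\Gamma$-invariant form $\bar\xi=\pm*\omega$ is a volume form of the normal bundle. So $\Gamma$ stabilizes $Y$ positively.

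It also follows, from ii) and $Z(x)\in T_xY$, that $Z(x)=0$. Hence $f$ is constant on $Y$. As $f$ is $1$-Lipschitz, i) shows that $|\omega|$ has a positive lower bound on the $1$-neighborhood $N$ of $Y$. Since $\xi\in L^2$, the volume of $\Gamma\backslash N$ is finite. In Fermi coordinates, this volume is seen to be a positive constant times $\vol(\Gamma\backslash Y)$.
\end{proof}

\section{Proof of the main theorem}
\subsection{Proof of Theorem \ref{main}}\label{proof}
Let $\xi\in\mcH^p(X)\setminus\{0\}$. The term $\la U,Z\ra$ cancels when we add \eqref{divU} to twice \eqref{divV}:
\begin{equation}\label{key}
\dv(U+2V)=|D\omega|^2+(k-p-2)|\iota_Z\omega|^2+2kQ .
\end{equation}
The hypothesis $p<(n-1)/2$ says exactly that $k-p\ge2$. Hence
$$\dv(U+2V)\ge|D\omega|^2+Q,\qquad\text{while}\qquad|U+2V|\le|D\omega|\,|\omega|+2|\omega|^2 .$$
Fix $o\in X$, and let $\chi:X\to[0,1]$ be a $(1/R)$-Lipschitz function with compact support, equal to $1$ on $B(o,R)$. Integrating by parts on $X$, we get
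\begin{align*}
\int_X\chi^2\left(|D\omega|^2+Q\right)&\le\frac2R\int_X\chi\left(|D\omega|\,|\omega|+2|\omega|^2\right)\\
&\le\frac12\int_X\chi^2|D\omega|^2+\left(\frac2{R^2}+\frac4R\right)\int_X|\omega|^2 .
\end{align*}
We move the first term to the left and let $R\to\infty$. Since $|\omega|=|\xi|$ is square integrable, we obtain $D\omega=0$ and $Q=0$. Proposition \ref{equality} finishes the proof.\qed

\begin{rem}
The converse holds. Assume that $p\ge1$ and that $\Gamma$ stabilizes positively $Y\simeq\HH^k$ with finite covolume. In Fermi coordinates $g=dt^2+\sinh^2t\,g_{\mathbb S^{p-1}}+\cosh^2t\,g_Y$. If $d\sigma$ is the volume form of $\mathbb S^{p-1}$, then $(\sinh t)^{p-1}(\cosh t)^{-k}dt\wedge d\sigma$ is closed and $\Gamma$-invariant. Its Hodge star is, up to sign, the pull-back of the volume form of $Y$, and its norm is $(\cosh t)^{-k}$. So it defines a non zero element of $\mcH^p(X)$; compare \cite{wang}.
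\end{rem}

\subsection{The natural map}\label{map}
We construct the map $\mcH^k(X)\to H^k(X,E)$ of Theorem \ref{carron}, where $k=n-p>(n+1)/2$. As in \cite{carron}, we use the vertical lines of the cusps.

By the Margulis lemma \cite[Chapter 12]{ratcliffe}, each component of $E$ has the form $P\backslash\tilde E$ in suitable upper half-space coordinates $(y,x)$. Here $P\subset\Gamma$ is a discrete group of Euclidean isometries in $x$, and $\tilde E$ is the set of points moved less than $2\epsilon$ by some element of $P\setminus\{1\}$. For $t\ge1$, the map $\Phi_t(y,x)=(ty,x)$ commutes with $P$ and does not increase these displacements. So if $K\subset\tilde E$ is compact, there is $r>0$ such that all balls of radius $r$ centred on $\bigcup_{t\ge1}\Phi_t(K)$ lie in $\tilde E$. Such a ball, centred on $\Phi_t(K)$, has Euclidean diameter $O(t)$. Hence it projects to $X$ with multiplicity $O(t^{n-1})$.

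For $\eta\in\mcH^k(X)$, the interior elliptic estimate now gives $|\eta|=O(t^{(n-1)/2})$ on $\Phi_t(K)$. The map $\Phi_t$ preserves $y\partial_y$ and divides horizontal lengths by $t$. Therefore $|\Phi_t^*\eta|=O(t^{(n+1)/2-k})$ on $K$, and this exponent is negative. Thus
$$\tau=-\int_1^\infty\iota_{y\partial_y}\Phi_t^*\eta\ \frac{dt}t$$
converges locally uniformly on $E$. By Cartan's formula, $\int_{\partial c}\tau=\int_c\eta$ for every smooth $k$-chain $c$ in $E$. Hence $c\mapsto\int_c\eta-\int_{\partial c}\tau$ is a well defined linear form on $H_k(X,E;\R)$. This is the class associated with $\eta$.

\subsection{Final remarks: proof of Theorem \ref{compact}}\label{final}
Let $\xi\ne0$ be the harmonic projection of a smooth closed $p$-form $\alpha$ with compact support. It is enough to show that $\Gamma$ stabilizes positively a totally geodesic $Y$ of dimension $k$. Indeed $X$ is then an oriented vector bundle of rank $p$ over $\Gamma\backslash Y$. The Thom isomorphism gives $H^0_c(\Gamma\backslash Y)\simeq H^p_c(X)\ne\{0\}$, so $\Gamma\backslash Y$ is compact.

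By Theorem \ref{main}, only the case $p=\delta=(n-1)/2$ remains. We replace \eqref{key} by another consequence of Proposition \ref{formulas}:
$$\dv\left(e^f(U+V)\right)=e^f\left(|D\omega|^2+(k-p)|\iota_Z\omega|^2+kQ\right).$$
The argument of \S\ref{proof} applies with the measure $e^fd\vol$, provided that $\int_Xe^f|\xi|^2<\infty$. We check this with an Agmon estimate, as in \cite{carron}, but the optimal exponent is not needed.

By \cite[Theorem B]{CP}, when $\delta(\Gamma)\le(n-1)/2$ and $q<n/2$, the spectrum of $\Delta=dd^*+d^*d$ on $q$-forms is bounded below by $\left(\frac{n-1}2-q\right)^2$. (If $X$ is not orientable, apply this to its oriented double cover.) So $\Delta\ge1$ on $(p-1)$-forms, and $\beta=\Delta^{-1}d^*\alpha$ is a smooth form with $\beta,d\beta,d^*\beta\in L^2$. The $L^2$ form $d^*\beta$ is annihilated by $\Delta$, so it is closed because $X$ is complete. Thus $\alpha-d\beta$ is closed and coclosed, and $\xi=\alpha-d\beta$.

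For $s>0$, let $\psi=e^{\min(f,s)/2}$. This function is bounded and $|d\psi|\le\psi/2$. We have
$$\|\psi\beta\|^2_{L^2}\le\|(d+d^*)(\psi\beta)\|^2_{L^2}=\int_X\psi^2\la\beta,d^*\alpha\ra+\int_X|d\psi|^2|\beta|^2\le C+\frac14\|\psi\beta\|^2_{L^2},$$
where $C=\int_Xe^f|\beta|\,|d^*\alpha|$ is finite. Hence $\psi\beta$, $d(\psi\beta)$ and $\psi\,d\beta$ are bounded in $L^2$ independently of $s$. Letting $s\to\infty$ gives $\int_Xe^f|\xi|^2<\infty$.\qed

\end{document}
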